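\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\DCM}{\mathsf{DCM}}
\newcommand{\NCM}{\mathsf{NCM}}
\newcommand{\NPCM}{\mathsf{NPCM}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\pref}{pref}
\DeclareMathOperator{\suff}{suff}
\DeclareMathOperator{\infx}{inf}
\DeclareMathOperator{\outf}{outf}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\rev}{rev}

\title{The Reversal Cost of Deletion Operations\\ on Deterministic Counter Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deletion operations are studied on the languages of deterministic multicounter machines, with counter reversals as the measure of cost. Eremondi, Ibarra, and McQuillan proved that if a language is accepted deterministically with one counter and one reversal, then its suffixes, infixes, and quotients by context-free languages are accepted by deterministic reversal-bounded multicounter machines. They asked whether the same holds for outfix and embedding. It is shown here that it does not, and the worst-case cost is determined. Applying any sequence of these operations to such a language gives a language accepted by a one-way deterministic multicounter machine with $O(n)$ reversals and counter values $O(n)$. Conversely, there is a single binary language whose outfix and embeddings all require $\Omega(n)$ reversals, even with a two-way input, any number of counters, and unlimited time. Their complements require $\Omega(n)$ reversals even if nondeterminism is allowed as well. The same lower bounds hold for suffix and infix once the given machine has three reversals or two counters. Finally, it is undecidable whether the outfix of a given deterministic one-counter one-reversal language can be accepted deterministically with boundedly many reversals.
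\end{abstract}

\noindent\textbf{Keywords:} Counter Machines, Deletion Operations, Reversal Complexity, Determinism, Two-Way Automata, Min-Plus Automata

\section{Introduction}

A deletion operation hides part of a word, and an acceptor for the resulting language must account for every way of filling in that part. A nondeterministic machine can guess the missing letters. This paper asks what the same task costs a deterministic multicounter machine. The starting point is the family $\DCM(k,l)$ of languages accepted by one-way deterministic machines with $k$ counters, each making at most $l$ reversals, and the union $\DCM$ of these families \cite{Ibarra}.

Eremondi, Ibarra, and McQuillan \cite{EIM} proved that $\DCM$ is closed under right quotient with context-free and more general languages, and that the left quotient of a $\DCM(1,1)$ language by such a language is in $\DCM$. Hence prefix, suffix, and infix take $\DCM(1,1)$ into $\DCM$. In the other direction, they found a $\DCM(1,3)$ language whose suffix, infix, and outfix lie outside both $\DCM$ and $2\DCM(1)$, the two-way deterministic family with a single reversal-bounded counter. They left open whether outfix, which deletes one factor, and $m$-embedding, which deletes $m$ factors, take $\DCM(1,1)$ into $\DCM$. Later work extended closure under right quotient with regular languages to other deterministic models \cite{Store}, and enlarged the supply of semilinear families that can be combined with reversal-bounded counters \cite{Semi}. To our knowledge, the question on outfix and embedding has remained open.

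The non-closure results of \cite{EIM} use a technique from \cite{Insertion} that rests on decidability of emptiness. It therefore does not apply to two-way machines with several counters, and it does not measure how many reversals are needed. Reversal bounds that grow with the input were studied by Chan \cite{Chan}, by \v{D}uri\v{s} and Galil \cite{DG}, who obtained a fine hierarchy, and for one-way machines by Hromkovi\v{c} \cite{Hrom}. The lower bound proved here concerns two-way nondeterministic machines with no time bound, on inputs with a long periodic part. An earlier result in this direction is that such machines, when reversal-bounded, accept only regular unary languages \cite{IJTW}.

In this paper, the question is answered negatively for every $m\geq1$, and both the closure and the non-closure results for $\DCM(1,1)$ and its neighbours are extended. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:closure}, it is shown that adding the threshold languages of min-plus automata to $\DCM(1,1)$, and taking finite unions, gives a family closed under all the operations above. Every language in this family is accepted one-way and deterministically with $O(n)$ reversals. Section~\ref{sec:rearrange} develops a method for rearranging computations of two-way nondeterministic machines. It is used in Section~\ref{sec:nonclosure} to prove the matching $\Omega(n)$ lower bound. This completes the classification of the operations on every $\DCM(k,l)$, with a linear lower bound in each negative case. In Section~\ref{sec:undec}, it is shown that one cannot decide whether the outfix or embedding of a given $\DCM(1,1)$ language is in $\DCM$.

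\section{Preliminaries}
\label{sec:prelim}

Standard notions of formal language theory are used as in \cite{HU}. The empty word is $\lambda$, and $|w|_a$ counts the occurrences of $a$ in $w$. The quotients of $L$ by $K$ are
\[
K^{-1}L=\{y\mid xy\in L \text{ for some } x\in K\},\qquad
LK^{-1}=\{x\mid xy\in L \text{ for some } y\in K\}.
\]

\begin{definition}
For $L\subseteq\Sigma^*$, let $\pref(L)=L(\Sigma^*)^{-1}$, $\suff(L)=(\Sigma^*)^{-1}L$, and $\infx(L)=\pref(\suff(L))$. For $m\geq1$, let
\[
\emb(L,m)=\{w_0w_1\cdots w_m\mid w_0x_1w_1\cdots x_mw_m\in L \text{ for some } x_1,\ldots,x_m\in\Sigma^*\},
\]
and let $\outf(L)=\emb(L,1)$.
\end{definition}

A \emph{two-way multicounter machine} has a finite control, a read-only tape $\rhd w\lhd$, and finitely many counters holding non-negative integers. A \emph{transition} specifies a state, a scanned symbol, and which counters are zero, together with a new state, a head move (left, stay, or right), and a change in $\{-1,0,1\}$ for each counter. The machine starts on $\rhd$ with empty counters. It accepts by reaching a final state on $\lhd$, and we may assume that it then halts. A \emph{one-way} machine has no left moves and no left end-marker.

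A counter \emph{reverses} when it changes in the direction opposite to its previous change. The number of reversals of a computation is the total over all counters. Let $\rev_M(n)$ be the least $\rho$ such that every word of length at most $n$ accepted by $M$ has an accepting computation with at most $\rho$ reversals. Nothing is required of other computations, so lower bounds on $\rev_M$ also hold for the stricter measures.

The families $\DCM(k,l)$ and $\DCM$ are as in the introduction, with the bound imposed on accepting computations. Their nondeterministic versions are $\NCM(k,l)$ and $\NCM$, and adding a pushdown to the latter gives $\NPCM$. The two-way versions of $\DCM$ and $\NCM$, with any number of counters, are $2\DCM$ and $2\NCM$. Recall that $\DCM$ is closed under union, that $\DCM(1,2)=\DCM(1,1)$, and that $\DCM(1,3)\subseteq\DCM(2,1)$ \cite{Ibarra,EIM}.

\begin{theorem}[\cite{EIM}]\label{thm:eim}
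Let $K\in\NPCM$. If $L\in\DCM$, then $LK^{-1}\in\DCM$. If $L\in\DCM(1,1)$, then $LK^{-1}\in\DCM(1,1)$, and $K^{-1}L$ is a finite union of $\DCM(1,1)$ languages.
\end{theorem}

A \emph{register program} is a finite list of instructions acting on one positive integer. An instruction halts, or multiplies by $2$ or $3$ and jumps, or tests divisibility by $2$ or $3$, divides if possible, and jumps according to the outcome.

\begin{theorem}[\cite{Minsky}]\label{thm:minsky}
There is a register program for which the set of initial values leading to a halt is not recursive.
\end{theorem}

\section{Closure of an Extension of $\DCM(1,1)$ Under All Deletion Operations}
\label{sec:closure}

A \emph{weighted automaton} is a finite directed multigraph with initial and final vertices, in which every edge has a label in $\Sigma\cup\{\lambda\}$ and an integer weight. Along a path, labels are concatenated and weights are added. A path from an initial to a final vertex is \emph{successful}.

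\begin{definition}
The \emph{threshold language} of a weighted automaton is the set of labels of its successful paths of weight at most $0$. The family $\E$ consists of all finite unions of $\DCM(1,1)$ languages and threshold languages.
\end{definition}

First, a $\DCM(1,1)$ machine $M$ is described by a weighted automaton. As in \cite{EIM}, we may assume that the state of $M$ records whether a decrement has occurred, and that no increment is possible afterwards. We may also assume that $M$ never moves right on $\lhd$, and that its only final state $f$ is entered on $\lhd$ with an empty counter.

The automaton $G_M$ has vertices $(q,z,\sigma)$. Here $q$ is a state, $z\in\{0,1\}$ is a guess of whether the counter is positive, and $\sigma\in\Sigma\cup\{\lhd,\circ\}$. A vertex $(q,z,\circ)$ is an \emph{arrival vertex}; it means that the head has just reached a new cell. For each $\sigma\in\Sigma\cup\{\lhd\}$, there is an edge of weight $0$ from $(q,z,\circ)$ to $(q,z,\sigma)$, labelled $\sigma$ if $\sigma\in\Sigma$ and $\lambda$ otherwise. A transition from $q$ on $\sigma$ and $z$, with new state $q'$ and counter change $e$, gives $\lambda$-edges of weight $e$ from $(q,z,\sigma)$ to $(q',z',\sigma')$, where:
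\begin{itemize}
\item $\sigma'=\sigma$ for a stay move, and $\sigma'=\circ$ for a right move;
\item $z'=1$ if $e=1$, $z'=z$ if $e=0$, and both values of $z'$ are allowed if $e=-1$.
\end{itemize}
The initial vertex is $(q_0,0,\circ)$, for the initial state $q_0$, and the final vertex is $(f,0,\lhd)$.

\begin{lemma}\label{lem:graph}
The successful paths of weight $0$ in $G_M$ are exactly the accepting computations of $M$.
\end{lemma}
\begin{proof}
An accepting computation gives such a path by guessing $z$ correctly. Conversely, on a successful path all increments precede all decrements. The flag $z$ becomes $1$ at the first increment. It must then return to $0$, which happens on a decrement, and after that no edge of non-zero weight is available. So $z=1$ precisely between the first increment and the last decrement. If the total weight is $0$, these are precisely the times at which the accumulated weight is positive. Thus all guesses are correct.
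\end{proof}

We give the intuition for the next result first. If a deleted factor touches a cycle of non-zero weight, then that cycle can be pumped at no cost, and the equation ``weight $=0$'' relaxes to an inequality and a congruence. This gives a threshold language. Otherwise, each deletion can be postponed until a moment that a deterministic machine can recognize. The postponement resembles the use of strongly connected components in bounded repair of regular languages \cite{BPR}.

\begin{proposition}\label{prop:structure}
If $L\in\DCM(1,1)$ and $m\geq1$, then $\emb(L,m)\in\E$.
\end{proposition}
\begin{proof}
Let $M$ accept $L$, in the form above. A \emph{marked path} is a successful path of $G_M$ with at most $m$ designated edge-disjoint subpaths, called \emph{gaps}, each beginning and ending at an arrival vertex. Its \emph{reduced label} is its label with the gaps left out. By Lemma~\ref{lem:graph}, $\emb(L,m)$ is the set of reduced labels of marked paths of weight $0$.

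Call a vertex \emph{positive} (respectively \emph{negative}) if it lies on a closed path of positive (respectively negative) weight, and \emph{neutral} if it is neither. Fix one witnessing closed path in each case, and let $D\geq1$ be a common multiple of their weights. Let $T_+$ be the set of reduced labels of marked paths that have a positive vertex in some gap and have weight in $\{0,-D,-2D,\ldots\}$. Define $T_-$ in the same way, with a negative vertex and weight in $\{0,D,2D,\ldots\}$.

Both sets are threshold languages. Indeed, a finite control added to $G_M$ can open and close gaps, count them, erase the labels inside them, record whether a vertex of the required kind has occurred in one, and keep the weight modulo $D$. For $T_-$, the weights are also negated. Moreover, $T_+\cup T_-\subseteq\emb(L,m)$, since inserting copies of the fixed closed path into the gap brings the weight to $0$ without changing the reduced label.

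The remaining words will be covered by finitely many $\DCM(1,1)$ machines. A \emph{plan} $\tau$ is a sequence of triples $(p_j,\sigma_j,x_j)$, $1\leq j\leq s$, with $0\leq s\leq m$. Here $p_j$ is an arrival vertex, $\sigma_j\in\Sigma\cup\{\lhd\}$, and $x_j$ is a word shorter than the number of vertices of $G_M$. There are finitely many plans.

The machine $M_\tau$ simulates $M$ and remembers the first unused triple, if there is one. On reaching each cell of its input, including the first, it tests once whether the state and zero status of $M$ agree with $p_j$ and the scanned symbol is $\sigma_j$. If so, it feeds $x_j$ to $M$ from its finite control and marks the triple as used. In either case it then continues the simulation on the scanned symbol. It accepts when $M$ does. Thus $L(M_\tau)\in\DCM(1,1)$ and $L(M_\tau)\subseteq\emb(L,m)$.

Let $w\in\emb(L,m)\setminus(T_+\cup T_-)$. Choose a representation
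\[
w=w_0\cdots w_s,\qquad w_0x_1w_1\cdots x_sw_s\in L,
\]
with $s$ least, then with $\sum_{j=1}^s|w_0\cdots w_{j-1}|$ greatest, and then with $\sum_j|x_j|$ least. The corresponding marked path has weight $0$, so all vertices in its gaps are neutral. The first condition makes $w_1,\ldots,w_{s-1}$ non-empty. By the third, no arrival vertex is repeated within a gap, because the closed path between two occurrences would have weight $0$ and could be removed. Hence each $x_j$ is short enough for a plan.

Write $c(u)$ for the state and counter value of $M$ when its head first passes a prefix $u$. Let $u_j=w_0x_1\cdots x_{j-1}w_{j-1}$, let $p_j$ be the arrival vertex determined by $c(u_j)$, and let $\sigma_j$ be the first symbol of $w_j\lhd$.

\begin{claim}
There is no factorization $w_{j-1}=y\sigma_jy'$ for which $c(u)$ determines $p_j$, where $u=w_0x_1\cdots x_{j-1}y$.
\end{claim}
\begin{proof}
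Suppose there is. The computation from $u$ to $u_j=u\sigma_jy'$ is a closed path at the neutral vertex $p_j$, so $c(u)=c(u_j)$. By determinism, $c(u_j\sigma_jy')=c(u_j)$. Since $\sigma_j\in\Sigma$, we can write $w_j=\sigma_jw_j'$. Then $M$ also accepts
\[
u_j\sigma_j\,(y'x_j\sigma_j)\,w_j'x_{j+1}\cdots x_sw_s .
\]
This represents $w$ with the $j$th deletion moved one place to the right, contrary to the second condition.
\end{proof}

Let $\tau$ be the plan formed by these triples $(p_j,\sigma_j,x_j)$. By the claim and induction on $j$, the machine $M_\tau$ on input $w$ uses its $j$th triple exactly after $w_0\cdots w_{j-1}$. So it accepts $w$. Therefore $\emb(L,m)=T_+\cup T_-\cup\bigcup_\tau L(M_\tau)$.
\end{proof}

\begin{proposition}\label{prop:closure}
$\E$ is closed under prefix, suffix, infix, outfix, $m$-embedding for every $m$, and left and right quotient with $\NPCM$ languages.
\end{proposition}
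\begin{proof}
It suffices to treat embeddings and quotients. These distribute over union, and $\DCM(1,1)$ languages are covered by Proposition~\ref{prop:structure} and Theorem~\ref{thm:eim}. So consider a threshold language. For an embedding, add a finite control that erases the labels on at most $m$ subpaths.

For the left quotient by any language $K$, let $\mu_p$ be the infimum of the weights of paths that lead from an initial vertex to $p$ and have their label in $K$. Replace the initial vertices by one new vertex. If $\mu_p$ is finite, join it to $p$ by a $\lambda$-edge of weight $\mu_p$. If $\mu_p=-\infty$, join it to $p$ by $\lambda$-edges through a new vertex carrying a $\lambda$-loop of weight $-1$. If $\mu_p=+\infty$, add nothing. Right quotient is symmetric.
\end{proof}

\begin{proposition}\label{prop:upper}
Every language in $\E$ is accepted by a one-way deterministic multicounter machine that, on every input of length $n$, halts with $O(n)$ reversals and keeps its counters bounded by $O(n)$.
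\end{proposition}
\begin{proof}
One machine for each member of the union is run in parallel, synchronized at each input letter.

Consider a $\DCM(1,1)$ machine in the form above, with state set $Q$. If it makes more than $2|Q|$ consecutive stay moves without a decrement, then it repeats a state with the same zero status and loops forever. It can therefore be stopped at that point. The modified machine halts, makes at most one reversal, and makes a bounded number of increments per cell.

For a threshold language, let $\mu_q(u)\in\mathbb Z\cup\{\pm\infty\}$ be the infimum of the weights of paths labelled $u$ from an initial vertex to $q$. Let $\mu(p,\sigma,q)$ be the corresponding infimum for paths labelled $\sigma$ from $p$ to $q$. Then
\[
\mu_q(u\sigma)=\min_p\bigl(\mu_p(u)+\mu(p,\sigma,q)\bigr),
\]
where a sum with a term $+\infty$ is $+\infty$. By induction, the finite values are $O(|u|+1)$ in absolute value. The machine stores their absolute values in counters, and keeps signs and infinite values in its state. An update consists of a fixed number of copies, comparisons, and additions of constants. Each takes a bounded number of reversals, using auxiliary counters. The input $w$ is accepted if $\mu_q(w)\leq0$ for some final vertex $q$.
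\end{proof}

\begin{corollary}\label{cor:upper}
Every language obtained from a $\DCM(1,1)$ language by a finite sequence of the operations in Proposition~\ref{prop:closure} is accepted by a one-way deterministic multicounter machine with $O(n)$ reversals and counter values $O(n)$.
\end{corollary}

\section{Rearranging Computations of Two-Way Machines}
\label{sec:rearrange}

The aim of this section is to show that a machine with few reversals cannot check that many blocks of $a$'s have the same length. The difficulty is that a nondeterministic machine may cross the input arbitrarily often, and behave differently at every block. We will reorder its steps so that it behaves periodically outside a few places. Letters can then be moved from one block to another without affecting the counters.

The first lemma is the usual decomposition of a path into a short path and cycles. A \emph{scheme of period $T$} in a directed multigraph is a tuple $(\alpha_0,\beta_1,\alpha_1,\ldots,\beta_s,\alpha_s)$, where $\alpha_0\cdots\alpha_s$ is a path and each $\beta_j$ is a closed path of length $T$ at the last vertex of $\alpha_{j-1}$. Its \emph{instances} are the paths $\alpha_0\beta_1^{n_1}\alpha_1\cdots\beta_s^{n_s}\alpha_s$ with all $n_j\geq0$.

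\begin{lemma}\label{lem:scheme}
For every finite directed multigraph, there are $T\geq1$ and finitely many schemes of period $T$ such that every path has the same first vertex, last vertex, and multiset of edges as an instance of one of them.
\end{lemma}
\begin{proof}
Let there be $g$ vertices, and put $T=g!$. A path of length at least $g(g+1)$ begins with $g+1$ segments of $g$ edges each. One of these segments reaches no vertex for the first time. It contains a simple cycle, whose removal does not change the set of visited vertices. Repeating this leaves a path of length less than $g(g+1)$ and a multiset of simple cycles on its vertices. Combine the copies of each simple cycle $\gamma$ in groups of $T/|\gamma|$, and put the fewer than $T$ remaining copies back into the path. Only finitely many schemes arise.
\end{proof}

Fix a two-way nondeterministic machine $M$ with state set $Q$ and $k$ counters. A \emph{point} is a pair consisting of a state and a tape cell. A \emph{walk} is a finite sequence of points joined by transitions that respect the states, scanned symbols, and head moves; the counters are ignored. Two walks, possibly on different inputs of equal length, are \emph{equivalent} if they have the same first point and the same last point, and use each transition equally often.

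A \emph{visit} to an interval $J$ of input cells is a walk that starts by entering $J$ from a specified side, and whose last point is its only point outside $J$. It is \emph{simple} if no point is repeated. Its \emph{crossing sequence} at a boundary between cells lists the states in which it crosses that boundary, with the entry counted as a crossing. If the visit reaches a factor $u$ in $J$, then its \emph{tile} on $u$ records the side of entry into $J$, the crossing sequences at the two ends of $u$, and the sequence of transitions performed at each cell of $u$.

A simple visit crosses each boundary at most $2|Q|$ times and makes at most $|Q|$ steps from each cell. So, for a fixed word $u$, only finitely many tiles on $u$ occur among all simple visits on all inputs. They form the edges of a finite multigraph $H_u$. A vertex is a side of entry together with a crossing sequence, and each tile is directed away from the side of entry.

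Tiles can be cut and pasted as for two-way finite automata \cite[Section~2.6]{HU}. If two tiles with the same side of entry agree on a common boundary, they can be placed next to each other. One follows the first until the head crosses that boundary, then the second until it crosses back, and so on. The common crossing sequence ensures that the states match and that all steps of both tiles are used. Thus consecutive tiles of a visit may be replaced by any matching sequence of tiles with the same two outer crossing sequences. The result is again a visit, with the same states and sides of entry and exit.

Apply Lemma~\ref{lem:scheme} to $H_a$, for a letter $a$, and call the period $P$. Choose $N_0$ greater than $P$ and greater than the length of $\alpha_0\cdots\alpha_s$ in each of the schemes. An instance of length at least $N_0$ has a positive exponent, which can be lowered or raised by one. This gives:
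\begin{quote}
$(*)$ For every path $\pi$ in $H_a$ of length $N\geq N_0$, there are paths $\pi^-$ and $\pi^+$ of lengths $N-P$ and $N+P$, with the same end vertices as $\pi$, which together use each edge twice as often as $\pi$ does.
\end{quote}

\begin{lemma}\label{lem:walk}
Let $N\geq N_0$, let $v$ be a word, and put $z=va^N$. There are constants $T,C_0\geq1$ such that the following holds for all $x,y,r$. Let $W=xz^ry$. For $1\leq i\leq r-T$, let \emph{window $i$} consist of copies $i,\ldots,i+T$ of $z$, and let $W_i$ result from replacing copy $i$ by $va^{N-P}$ and copy $i+T$ by $va^{N+P}$. Then, for every walk on $W$ and all but at most $C_0$ indices $i$, the walk begins and ends outside window $i$ and is equivalent to a walk on $W_i$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:scheme} to $H_z$, obtaining $T$ and a finite set of schemes. Below, ``bounded'' means bounded in terms of $M$ and $z$ alone. Among the walks on $W$ equivalent to the given one, take one that minimizes the sum of the positions from which its steps are made.

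Two points in $z^r$ have the same \emph{type} if their states agree and their positions agree modulo $|z|$. For each type occurring on the walk, call its leftmost point on the walk an \emph{anchor}. There are at most $|Q||z|$ anchors.

\begin{claim}\label{cl:anchor}
Every non-empty closed subwalk lying within $z^r$ contains an anchor.
\end{claim}
\begin{proof}
Suppose that $\gamma$ contains none. Let $\Delta$ be the least distance from a point of $\gamma$ to the anchor of its type. This is a positive multiple of $|z|$. Shift $\gamma$ to the left by $\Delta$. No point passes the anchor of its type, so the shifted copy remains in $z^r$ and scans the same symbols. It is therefore a closed walk, and it passes through an anchor. Remove $\gamma$ from the walk, which preserves all anchors, and insert the shifted copy at that anchor. The result is equivalent and has a smaller sum of positions, a contradiction.
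\end{proof}

Mark each copy of $z$ that contains an anchor, or the first or last point of the walk. The maximal runs of unmarked copies form a bounded number of intervals. For each such interval $J$, the steps made from $J$ split into visits, and these are simple by Claim~\ref{cl:anchor}.

The tiles of one such visit form a path in $H_z$. If the visit leaves on the opposite side, this path has one edge for each copy in $J$. If it returns to its side of entry, the path has at most that many edges and ends at the empty crossing sequence. Replace each path by an instance of a scheme, as in Lemma~\ref{lem:scheme}. This gives an equivalent walk.

Next, the visits are made nearly alike. Fix $J$ and a scheme $(\alpha_0,\beta_1,\ldots,\beta_s,\alpha_s)$ used by $t\geq1$ visits to $J$. Let $n_j$ be the sum of their exponents of $\beta_j$. Deal out the $n_1$ copies of $\beta_1$, then the $n_2$ copies of $\beta_2$, and so on, one at a time to the $t$ visits in a fixed cyclic order, without restarting the order. Each visit receives $n_j/t$ copies of $\beta_j$, rounded up or down. It also receives $(\sum_jn_j)/t$ closed paths in total, rounded up or down.

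All the $\beta_j$ have length $T$, so each new path has a length between the least and the greatest of the old lengths. In particular, visits that cross $J$ keep their length, and returning visits still fit in $J$. The end vertices and the total multiset of edges are unchanged. Doing this for every $J$ and every scheme therefore gives an equivalent walk.

In a visit with new exponents $n_1',\ldots,n_s'$, the path $\alpha_j$ begins
\[
D_j=|\alpha_0\cdots\alpha_{j-1}|+T(n_1'+\cdots+n_j')
\]
copies of $z$ away from the entrance of $J$. Call the boundaries between copies at distances $D_j,\ldots,D_j+|\alpha_j|$ \emph{breaks}, for $0\leq j\leq s$. For a fixed interval and scheme, each $n_l'$ takes at most two consecutive values, so $D_j$ takes at most $j+1$ values. Hence the total number of breaks is bounded, however many visits there are.

Call $i$ \emph{good} if window $i$ contains no marked copy and none of its $T+2$ boundaries is a break. The number of other indices is at most some constant $C_0$. Let $i$ be good. Then window $i$ lies in one interval $J$, and the walk begins and ends outside it. Each visit to $J$ either does not reach the window, or covers it within a single power of some $\beta_j$.

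In the latter case, the visit has the same tile on copies $i$ and $i+T$. It passes through the nearer of these copies, so this tile uses every cell of $z$. Its restriction to $a^N$ is therefore a path $\pi$ of length $N$ in $H_a$. Using $(*)$, replace $\pi$ by $\pi^-$ in copy $i$ and by $\pi^+$ in copy $i+T$. This gives an equivalent visit on $W_i$. Since $W$ and $W_i$ agree outside the window, all other parts of the walk can be kept.
\end{proof}

The counters are now taken into account.

\begin{proposition}\label{prop:rearrange}
For every $N\geq N_0$ and every word $v$, there is a constant $C$ such that the following holds for all $x,y,r,\rho$ with $r\geq C(\rho+1)$. Suppose that $M$ has a finite computation on $W=x(va^N)^ry$, from the initial configuration, with at most $\rho$ reversals. Then there is a word $W'$, obtained by shortening one of the $r$ blocks $a^N$ by $P$ and lengthening a later one by $P$, on which $M$ has a computation with the same number of steps and reversals, the same last configuration, and the same last scanned symbol.
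\end{proposition}
\begin{proof}
Call a step \emph{critical} if some counter reverses, becomes zero, or ceases to be zero. Consecutive changes in the zero status of a counter are in opposite directions. So there are at most $\rho+k$ changes of status, and at most $2\rho+k$ critical steps. Removing the critical steps leaves at most $2\rho+k+1$ walks, some possibly of length zero. For a suitable $C$, we have $r-T>C_0(2\rho+k+1)$. Then one index $i$ satisfies Lemma~\ref{lem:walk} for all these walks. Put $W'=W_i$, and replace each walk by its equivalent on $W'$. The critical steps start outside window $i$, so they scan the same symbols as before.

Within an original walk, all transitions have the same zero tests, and each counter moves only in the direction of its most recent change. (A counter that has not yet changed remains zero.) The replacement uses the same transitions. So each counter again moves monotonically between the same two values, which are either both zero or both positive. Consequently all zero tests are correct, no reversal is introduced, and the replacement ends with the same counter values. The assembled sequence is the required computation.
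\end{proof}

\begin{corollary}
If a two-way nondeterministic multicounter machine $M$ accepts the Dyck language over one pair of brackets, or $\{a^jb^j\mid j\geq1\}^*$, then $\rev_M(n)=\Omega(n)$.
\end{corollary}
\begin{proof}
Take $x=a^N$ and $v=y=b^N$. Then $W=(a^Nb^N)^{r+1}$ is in both languages, while $W'$ has a prefix with more $b$'s than $a$'s. Hence $r<C(\rev_M(|W|)+1)$ for every $r$.
\end{proof}

\section{Non-Closure Under Outfix, Embedding, Suffix, and Infix}
\label{sec:nonclosure}

For a tuple $d=(d_1,\ldots,d_r)$ of positive integers, write $w(d)=ba^{d_1}\cdots ba^{d_r}$.

\begin{definition}
A language $K$ \emph{compares blocks} if, for infinitely many $N$, there is a constant $c$ with the following property. For every $r\geq2$, there are words $x,y$ with $|xy|\leq cr$ such that, whenever $d_1+\cdots+d_r=rN$,
\[
x\,w(d)\,y\in K\iff d\neq(N,\ldots,N).
\]
\end{definition}

\begin{lemma}\label{lem:hard}
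Let $K$ compare blocks. Then $\rev_M(n)=\Omega(n)$ for every two-way deterministic multicounter machine $M$ accepting $K$, and for every two-way nondeterministic multicounter machine $M$ accepting the complement of $K$.
\end{lemma}
\begin{proof}
Let $M$ have $k$ counters. Choose $N\geq N_0$ and $c$ as in the definition, and take $C$ from Proposition~\ref{prop:rearrange} with $v=b$. For large $n$, put $r=\lfloor n/(c+N+1)\rfloor$ and $\rho=\rev_M(n)$. The word $W=x(ba^N)^ry$ has length at most $n$ and is not in $K$. Every word $W'$ of the form in that proposition has the same length and is in $K$. It suffices to derive a contradiction from $r\geq C(\rho+k+1)$.

If $M$ accepts the complement of $K$, then it accepts $W$ with at most $\rho$ reversals. It therefore accepts some $W'$, a contradiction.

Suppose that $M$ is deterministic and accepts $K$. Let $t$ be the greatest number of steps it takes on an accepted word of length $|W|$. Run $M$ on $W$ until it halts, exceeds $t$ steps, or exceeds $\rho$ reversals. At most $\rho+k$ reversals have then occurred, so Proposition~\ref{prop:rearrange} gives a matching computation on some $W'$. By determinism, this is an initial part of the accepting computation on $W'$. Thus it exceeds neither bound, and $M$ must have halted on $W$. The last configuration and scanned symbol are the same on $W'$, so $M$ halts there too, and must be accepting. Hence $M$ accepts $W$, a contradiction.
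\end{proof}

The next proposition answers the question of \cite{EIM}. The idea is that the machine counts the $a$'s in all blocks except one, which is marked by an extra $b$. After that $b$ is deleted, any block could have been the exception, so membership depends on the longest block. A prefix of the input uses up the other $m-1$ deletions.

\begin{proposition}\label{prop:outfix}
The binary language
\[
L=\{(b^4a)^j\,u\,b^2a^e\,v\,b^3a^t\mid j,e\geq1,\ u,v\in(ba^+)^*,\ t>|uv|_a\}
\]
is in $\DCM(1,1)$, and $\emb(L,m)$ compares blocks for every $m\geq1$.
\end{proposition}
\begin{proof}
The lengths of the runs of $b$'s identify the parts of the input. A machine checks the format in its finite control, increments on the $a$'s of $u$ and $v$, and decrements on the final $a$'s. It accepts if one of the final $a$'s is read with an empty counter. No stay moves are needed before the end-marker.

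Fix $m,N\geq1$ and $r\geq2$, and put
\[
x=(b^5a)^{m-1}b^4a,\qquad t=(r-1)N,\qquad y=b^3a^t.
\]
Let $w=w(d)$, where $d_1+\cdots+d_r=rN$. It suffices to show that $xwy\in\emb(L,m)$ if and only if $\max_id_i>N$.

Suppose $d_i>N$, and write $w=u\,ba^{d_i}\,v$ at the $i$th block. Then $|uv|_a=rN-d_i<t$, so $(b^4a)^{2m-1}ub^2a^{d_i}vb^3a^t\in L$. Delete $ab^3$ from each of the first $m-1$ pairs $b^4ab^4a$, and delete one $b$ before $a^{d_i}$. The result is $xwy$.

Conversely, suppose that $xwy$ arises by at most $m$ deletions from
\[
Z=(b^4a)^jub^2a^evb^3a^{t'}\in L.
\]
Since $b^5$ does not occur in $Z$, each of the $m-1$ runs $b^5$ in $x$ has a deletion site strictly inside it. At most one site remains. Hence $b^4a\,wy$ is a factor of $Z$ followed by a suffix of $Z$, either of which may be empty.

\begin{claim}
$wy=y_1y_2$, where $y_1$ is a prefix of $ub^2$ and $y_2$ is a suffix of $Z$.
\end{claim}
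\begin{proof}
If the factor has length at most $5$, take $y_1=\lambda$. Otherwise write it as $b^4ay_1$. In $Z$, every occurrence of $b^4a$ is followed by $b^4$ or by $ub^2a$. In the first case $y_1=b$, since $w$ begins with $ba$. For the second case, note that the first occurrence of $bb$ is followed by $a$ in $ub^2a$, but by $b$ in $wy$. So $ub^2a$ is not a prefix of $wy$, and $y_1$ is a prefix of $ub^2$.
\end{proof}

As $y_1$ does not contain $b^3$, we can write $wb^2=y_1y_3$ and $y_2=y_3ba^t$. Since $y_2$ is a suffix of $Z$, it follows that $t'=t$ and that $y_3$ is a suffix of $(b^4a)^jub^2a^evb^2$. The word $wb^2$ does not contain $bba$, so $y_3$ is in fact a suffix of $ba^evb^2$. The $a$'s of $y_3$ that come from $a^e$ are consecutive in $w$, so there are at most $\max_id_i$ of them. Therefore
\[
rN=|y_1|_a+|y_3|_a\leq|uv|_a+\max_id_i<(r-1)N+\max_id_i .\qedhere
\]
\end{proof}

Combining this with Lemma~\ref{lem:hard} and Corollary~\ref{cor:upper} gives the main result.

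\begin{corollary}\label{cor:main}
For every $m\geq1$, the worst-case number of reversals needed to accept the $m$-embedding of a $\DCM(1,1)$ language deterministically is $\Theta(n)$, with either a one-way or a two-way input. In particular, there is a binary $L\in\DCM(1,1)$ such that, for all $m\geq1$, $\emb(L,m)$ is not in $2\DCM$ and its complement is not in $2\NCM$.
\end{corollary}

For suffix and infix, we borrow from \cite{EIM} the device of letting a deleted prefix select the block to be tested.

\begin{proposition}\label{prop:suffix}
There is a binary $L'\in\DCM(1,3)$ such that both $\suff(L')$ and $\infx(L')$ compare blocks.
\end{proposition}
\begin{proof}
Let
\[
L'=\{a^ib\,w(d_1,\ldots,d_r)\,b^2\mid 1\leq i<r,\ d_i\neq d_{i+1}\}.
\]
A machine stores $i$, counts down to find the $i$th block, stores $d_i$, and counts down on the next block. This takes three reversals. A word of $L'$ has exactly two occurrences of $bb$. So $b\,w(d)\,b^2$ is a suffix, or an infix, of a word of $L'$ exactly when two consecutive entries of $d$ differ. Take $x=b$ and $y=b^2$.
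\end{proof}

\begin{corollary}\label{cor:class}
Let $k,l\geq1$. Prefix maps $\DCM(k,l)$ into $\DCM$. Suffix and infix do so if and only if $k=1$ and $l\leq2$. Outfix and $m$-embedding never do. In every negative case, there is a binary witness whose image satisfies both $\Omega(n)$ lower bounds of Lemma~\ref{lem:hard}.
\end{corollary}
\begin{proof}
The positive cases follow from Theorem~\ref{thm:eim}. The others follow from Propositions~\ref{prop:outfix} and~\ref{prop:suffix}, since $\DCM(1,3)\subseteq\DCM(k,l)$ whenever $k\geq2$ or $l\geq3$.
\end{proof}

The nondeterministic bound has to be stated for the complement, because $\NCM(k,l)$ is closed under all of these operations. (The abstract of \cite{EIM} refers to two-way nondeterministic machines, but the result proved there concerns $2\DCM(1)$.)

Finally, Corollary~\ref{cor:upper} does not extend to $\DCM(1,3)$, and hence not to $\DCM(2,1)$.

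\begin{proposition}
There is $L''\in\DCM(1,3)$ such that $\suff(L'')$ is not accepted by any one-way deterministic multicounter machine with polynomially bounded counters, regardless of its number of reversals.
\end{proposition}
\begin{proof}
Let $L''=\{a^ib\,w(d_1,\ldots,d_r)\,b^3a^t\mid 1\leq i\leq r,\ d_i=t\}$, which is in $\DCM(1,3)$ as above. For non-empty $S\subseteq\{1,\ldots,s\}$, let $d_S$ list its elements in increasing order. Then $b\,w(d_S)\,b^3a^t\in\suff(L'')$ if and only if $t\in S$. So the $2^s-1$ prefixes $b\,w(d_S)$ must lead to different configurations. Each extends to an accepted word of length $O(s^2)$, so only polynomially many configurations in $s$ are available.
\end{proof}

\section{Undecidability of Closure for Individual Languages}
\label{sec:undec}

Since the embedding of a $\DCM(1,1)$ language may or may not be in $\DCM$, it is natural to ask for a test. We show that there is none. Computations are encoded by block lengths, as in \cite{Insertion,EIM}. Detecting an error through a path of small weight is an idea familiar from min-plus automata \cite{ABK}.

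Let $\Gamma$ be an alphabet with $b\notin\Gamma$, together with a map $h:\Gamma\to\{0,\frac13,\frac12,1,2,3\}$. A \emph{list} is a word $w=\sigma_1^{d_1}b\cdots\sigma_r^{d_r}b$, with $r,d_i\geq1$ and $\sigma_i\in\Gamma$. It is \emph{consistent} if $d_{i+1}=h(\sigma_i)d_i$ for $1\leq i\leq r$, where $d_{r+1}=0$. Let $\|v\|$ be the number of letters of $\Gamma$ in $v$. The symbols $c,\$,\#,\diamond$ are new.

\begin{lemma}\label{lem:encode}
Given $m\geq1$ and a regular set $R$ of lists, one can construct $L\in\DCM(1,1)$ with $\emb(L,m)=U\setminus\diamond^mV$. Here $U$ is the set of all words with at most $m$ occurrences of $\diamond$, and
\[
V=\{w\$c^{18\|w\|}\mid w\in R \text{ is consistent}\}.
\]
\end{lemma}
\begin{proof}
Define $g_0,g_1,g_2$ on $(\Gamma\cup\{b\})^*$ by summing the following non-negative integers over the occurrences of letters $\sigma\in\Gamma$:
\[
\begin{array}{c|ccc}
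\text{number of preceding $b$'s}&0&1&\geq2\\\hline
g_0&18-6h(\sigma)&24&18\\
g_1&18&18&18\\
g_2&18-6h(\sigma)&24-6h(\sigma)&24-6h(\sigma)
\end{array}
\]
With $u,v$ ranging over $(\Gamma\cup\{b\})^*$, put
\[
L_0=\{u\#v\$c^t\mid t>g_1(u)+g_0(v)\},\qquad
L_i=\{v\$c^t\mid t\neq g_i(v)\}\quad(i=1,2).
\]
Each is accepted by a deterministic one-counter machine that reads every input to the end and halts with at most one reversal.

\begin{claim}\label{cl:valid}
For $w\in R$, the word $w\$c^t$ is in $V$ if and only if it is not in $\outf(L_0)\cup L_1\cup L_2$.
\end{claim}
\begin{proof}
Avoiding $L_1$ means that $t=g_1(w)$, so assume this. Put $\epsilon_i=d_{i+1}-h(\sigma_i)d_i$. As $g_2(w)-g_1(w)=6\sum_i\epsilon_i$, avoiding $L_2$ means that $\sum_i\epsilon_i=0$.

Suppose that $w\$c^t$ arises from $u\#v\$c^{t'}\in L_0$ by one deletion. This deletion removes $\#$ and keeps $\$$. So $t'=t$ and $w=u'v'$, where $u'$ is a prefix of $u$ and $v'$ is a suffix of $v$. If a $b$ of $v$ were deleted, then $g_0(v)\geq g_1(v')$, contradicting $g_1(w)>g_1(u)+g_0(v)$. Hence $g_0(v)\geq g_0(v')$, which gives $g_0(v')<g_1(v')$. Conversely, if a suffix $v'$ of $w$ satisfies this inequality, then inserting $\#$ before it gives a word of $L_0$.

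A non-empty suffix $v'$ begins with $\sigma_i^eb$ from some block $i$, where $0\leq e\leq d_i$. For this suffix, $g_0(v')-g_1(v')=6(d_{i+1}-h(\sigma_i)e)$. Thus avoiding $\outf(L_0)$ means that all $\epsilon_i\geq0$. Together with $\sum_i\epsilon_i=0$, this is consistency.
\end{proof}

A word with exactly $m$ occurrences of $\diamond$ is divided by them into $m+1$ \emph{fields}. The last field is \emph{legal} if it is in $R\$c^*$, and any other field is legal if it is empty. Let $F$ be the regular set consisting of:
\begin{enumerate}
\item all words with fewer than $m$ occurrences of $\diamond$;
\item all words with exactly $m$ occurrences in which every field contains $\#$;
\item all words with exactly $m$ occurrences in which exactly one field has no $\#$, and that field is illegal.
\end{enumerate}
Let
\[
L=F\cup\bigcup_{i=0}^2\#^i{\diamond}(\#{\diamond})^{m-1}L_i .
\]
The prefix $\#^i$ selects a counter machine, and a finite automaton for $F$ runs in parallel. So $L\in\DCM(1,1)$.

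Clearly $\emb(L,m)\subseteq U$. Every word of $U$ outside $\diamond^mR\$c^*$ is in $\emb(F,m)$. Indeed, it is of the first kind, or it contains $\#$, or it has an illegal field. In the last two cases, inserting $\#$ into at most $m$ fields gives a word of the second or third kind.

Now consider $\diamond^mw\$c^t$ with $w\in R$. To obtain it from a word of $L$, no $\diamond$ can be deleted, and each field containing $\#$ needs its own deletion. This excludes the first two kinds of words in $F$. In every other word of $L$, exactly $m$ fields contain $\#$. Each of these receives one deletion, and the remaining field is unchanged. This excludes the third kind. It also shows that $\diamond^mw\$c^t\in\emb(L,m)$ exactly when $w\$c^t\in\outf(L_0)\cup L_1\cup L_2$. Claim~\ref{cl:valid} completes the proof.
\end{proof}

\begin{proposition}\label{prop:undec}
Fix $m\geq1$. Let $\mathcal F$ be any family that contains the regular languages and whose members are accepted by two-way deterministic multicounter machines with $o(n)$ reversals, such as $\DCM$ or $2\DCM$. Given a $\DCM(1,1)$ machine accepting $L$, it is undecidable whether $\emb(L,m)\in\mathcal F$.
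\end{proposition}
\begin{proof}
Let $\Pi$ be the program of Theorem~\ref{thm:minsky}. Let $\Gamma$ have one letter for each non-halting instruction and outcome, with $h$ giving the factor by which the register changes. Add letters $a_2,a,a_0$, with $h$-values $2,1,0$ respectively.

Let $R$ consist of the following lists. The initial blocks follow the instructions of $\Pi$ from its start to a halt, and the outcome of each test agrees with the length of its block modulo $6$. The remainder is in $(a_2^+b)^*(a^+b)^*a_0^+b$. This set is regular, as is the subset $R_e$ in which the first block has a given length $e$. Moreover, $R_e$ contains a consistent list if and only if $\Pi$ halts from $e$. Apply Lemma~\ref{lem:encode} to $R_e$.

If $\Pi$ does not halt from $e$, then $\emb(L,m)=U$ is regular. Suppose instead that it halts with value $e'$, and let $N=2^je'$ for any $j\geq0$. Using $j$ doubling blocks, we obtain a word $x'$ ending in a block $a^N$ such that, for every $r$, the list $x'(ba^N)^rba_0^Nb$ is consistent and belongs to $R_e$. Let $t$ be $18$ times its number of letters from $\Gamma$, so $t=O(r)$. Put $x=\diamond^mx'$ and $y=ba_0^Nb\$c^t$. Then $x\,w(d)\,y\in\diamond^mV$ exactly when $d=(N,\ldots,N)$. So $\emb(L,m)$ compares blocks, and it is not in $\mathcal F$ by Lemma~\ref{lem:hard}.
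\end{proof}

\begin{corollary}
For every $m\geq1$, there is $L\in\DCM(1,1)$ such that the complement of $\emb(L,m)$ lies in no full trio of recursive languages. In particular, it is not in $\NPCM$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:encode} to the set $R$ of the preceding proof. Intersecting the complement with $U$ gives $\diamond^mV$. A finite transducer that outputs the length of the first block in unary maps this onto the non-recursive halting set of $\Pi$. Full trios are closed under both operations \cite{HU}.
\end{proof}

\section{Conclusions}

Outfix and embedding do not take $\DCM(1,1)$ into $\DCM$, which settles the question of \cite{EIM}. Their worst-case cost is $\Theta(n)$ reversals. A one-way deterministic machine achieves this bound, even after any sequence of deletions and quotients, and neither a two-way input nor further counters can lower it. The linear lower bound holds in every negative case of Corollary~\ref{cor:class}, over a binary alphabet, and it holds for the complements even against two-way nondeterministic machines. It cannot be decided whether a particular outfix or embedding is in $\DCM$.

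Some questions remain. For $\DCM(1,3)$ and $\DCM(2,1)$, only the lower bound on reversals has been proved. Do $O(n)$ reversals suffice there if the counters may grow exponentially? Also, the machine of Proposition~\ref{prop:upper} may spend linear time on a single letter. Can every embedding of a $\DCM(1,1)$ language be accepted by a deterministic multicounter machine in linear total time?

\end{document}
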